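\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\epsilon}
\renewcommand{\O}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\PPr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}

\title{Elementary Proofs for Distinct Elements and Heavy Hitters\\ on Sliding Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman, Grigorescu, Lang, Woodruff and Zhou (APPROX 2018) showed that the number of \emph{distinct elements} among the last $n$ items of a stream can be $(1+\eps)$-approximated in $\O{\frac{1}{\eps^2}\log n\log\frac{1}{\eps}\log\log n+\frac{1}{\eps}\log^2 n}$ bits.
Their proof combines smooth histograms, strong tracking for a balls-and-bins estimator, and a compressed encoding of many sketches.
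We give a short proof from first principles, which also removes the factor $\log\log n$.
It consists of a three-step deterministic data structure, Chebyshev's inequality, and a birthday bound.

We also give a short proof of their second upper bound, for \emph{$\ell_p$-heavy hitters} with $0<p\le 2$.
It finds the heavy items with sampled counters and one deletion rule, and calls no other heavy hitters algorithm.
\end{abstract}

\section{Introduction}
A streaming algorithm reads items $a_1,a_2,\ldots$ from a universe $[m]$, in order and only once, with too little memory to record them.
In applications such as traffic monitoring, old items also lose their relevance.
The \emph{sliding window model} of Datar et al.~\cite{DGIM} therefore restricts a query at time $t$ to the positions $\max(1,t-n+1),\ldots,t$.
These positions are \emph{active} and form the \emph{window}, and all earlier ones have \emph{expired}.
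Let $f_i$ be the number of active positions that hold item $i$, and let $\ell_p=\left(\sum_i f_i^p\right)^{1/p}$.
We consider two questions about the window.

\begin{problem}[Distinct elements]
Let $D=|\{i:f_i>0\}|$.
Find a $(1+\eps)$-approximation to $D$, that is, a number between $D/(1+\eps)$ and $(1+\eps)D$.
\end{problem}

\begin{problem}[$\ell_p$-heavy hitters]
Find a set that contains every $i$ with $f_i\ge\eps\ell_p$ and no $i$ with $f_i\le\frac{\eps}{12}\ell_p$.
\end{problem}

\noindent
We use the conventions of Braverman et al.~\cite{BGLWZ}.
We assume $\log m=\O{\log n}$, and success probabilities refer to an arbitrary stream and query time, fixed before the algorithm makes its random choices.
Throughout, $n\ge2$, $0<\eps\le1$, the exponent $p$ is a constant, and $\log$ is to base two.
Our space bounds hold in the worst case and include the hash functions.

\subsection{Our Contributions}
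\subsubsection*{Distinct elements.}
Our main purpose is to simplify the proof of Theorem~1 of~\cite{BGLWZ}.
We obtain that theorem with a factor $\log\log n$ removed from the first term.

\begin{theorem}\label{thm:de}
The number of distinct elements in the window can be $(1+\eps)$-approximated, with probability at least $\frac23$, in $\O{\frac{1}{\eps^2}\log n\log\frac{2}{\eps}+\frac{1}{\eps}\log^2 n}$ bits.
\end{theorem}

The whole proof is in Sections~\ref{sec:batch} and~\ref{sec:de}.
It invokes no result from the streaming literature.

\subsubsection*{$\ell_p$-heavy hitters.}
Section~\ref{sec:hh}, which is independent of those two sections, proves the other upper bound of~\cite{BGLWZ}, their Theorem~3.
Again the $\log\log n$ disappears.

\begin{theorem}\label{thm:hh}
For $0<p\le2$, the $\ell_p$-heavy hitters problem on the window can be solved, with probability at least $\frac23$, in $\O{\frac{1}{\eps^p}\log^3 n\log\frac{2}{\eps}}$ bits.
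\end{theorem}

This proof has one outside ingredient, a standard constant-factor estimate of $\ell_p$, which is used only to set the final threshold.
Feng, Swartworth and Woodruff~\cite{FSW} give a smaller space bound by a longer argument, so the contribution of Theorem~\ref{thm:hh} is its proof.
Table~\ref{tab:bounds} compares our bounds with those of~\cite{BGLWZ}.
We do not revisit the lower bounds of that paper.

\begin{table}[htb]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Problem & Bound in~\cite{BGLWZ} & Bound proved here\\ \hline
Distinct elements & $\O{\frac{1}{\eps^2}\log n\log\frac1\eps\log\log n+\frac1\eps\log^2n}$ & $\O{\frac{1}{\eps^2}\log n\log\frac1\eps+\frac1\eps\log^2n}$\\ \hline
$\ell_p$-heavy hitters & $\O{\frac{1}{\eps^p}\log^3n\left(\log\log n+\log\frac1\eps\right)}$ & $\O{\frac{1}{\eps^p}\log^3n\log\frac1\eps}$\\ \hline
\end{tabular}
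\caption{Space in bits, for $\eps\le\frac12$.}\label{tab:bounds}
\end{table}

\subsection{Our Techniques}
\subsubsection*{Distinct elements.}
The algorithm of~\cite{BGLWZ} sketches many suffixes of the stream and compares their random estimates to decide which suffixes to keep.
A wrong estimate at an earlier time can destroy a sketch that the query needs.
The analysis must therefore control estimates at all times.
It does so with two results of B{\l}asiok~\cite{Blasiok}: a tracking oracle that selects the sampling rate, and a tracking guarantee for the median of $\O{\log\log n}$ balls-and-bins estimators.
The sketches are then merged into one table, whose columns are compressed by a counting argument.

We hash first and handle expiration afterwards, separately for each sampling rate.
At the right rate, about $1/\eps^2$ distinct items of the window are sampled.
Fingerprints of $\O{\log\frac1\eps}$ bits tell them apart, and we can afford to miscount them by about $1/\eps$.
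So batches of about $1/\eps$ fingerprints can share a timestamp.
The data structure that maintains the batches is deterministic, and its guarantee holds on every input.
The hash functions therefore have to behave well on only one fixed set, the items in the queried window.
This removes the need for tracking, for the oracle, and for the medians.
Since we store plain lists, no encoding argument is needed either.

\subsubsection*{Heavy hitters.}
In~\cite{BGLWZ}, copies of $\mathsf{BPTree}$~\cite{BPTree}, whose analysis uses chaining, propose candidates.
A separate histogram for each candidate then filters out items whose occurrences have expired, and a further reduction handles $p<2$.
We instead start exact counters at random positions.
A counter is deleted when its starting position expires, or when the younger counters together catch up with it.
The first condition prevents overcounting, and the second leaves only $\O{\log n}$ counters.
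Matching parentheses shows that a heavy item keeps its counter with constant probability.
The argument is the same for every $p\le2$.

\subsection{Related Work}
Our distinct elements algorithm is closest to the \emph{randomized wave} of Gibbons and Tirthapura~\cite{GT}.
The wave samples items at geometrically decreasing rates with a pairwise independent hash function.
It keeps the most recent $\O{1/\eps^2}$ items at each rate, with full names and timestamps, in $\O{\eps^{-2}\log^2n}$ bits.
We keep this outline.
Replacing sampled items by short fingerprints is due to Bar-Yossef et al.~\cite{BJKST}, and Assaf et al.~\cite{ABEF} count fingerprints in a window.
Shared timestamps appear in the exponential histogram~\cite{DGIM}, which also merges adjacent buckets, and in the generations of the sliding Bloom filter of Naor and Yogev~\cite{NY}.
The table in~\cite{BGLWZ} likewise stores the index of a checkpoint in place of a time.
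Our batches can be viewed as a deterministic, additive-error form of that idea, applied to one sampling rate at a time.

Polylogarithmic space for $\ell_2$-heavy hitters on sliding windows was first achieved by Braverman, Gelles and Ostrovsky~\cite{BGO}.
The bound $\O{\eps^{-p}\log^2n\left(\log\frac1\eps+\log\log n\right)}$ of~\cite{FSW} comes from supplying the algorithm of~\cite{BGLWZ} with a new norm estimator.
Our algorithm belongs to a different line of work.
Counting an item from a random position onward goes back to Alon, Matias and Szegedy~\cite{AMS} and to sample-and-hold~\cite{EV}.
Letting such counters compete is the idea of pick-and-drop sampling~\cite{PickDrop}, which does not reach the $\ell_2$ guarantee with a constant number of counters~\cite{BPTree}.
Jayaram, Woodruff and Zhou~\cite{JWZ} reach it on insertion-only streams, in $\eps^{-\O{1}}\,\mathrm{polylog}(n)$ bits, by comparing only counters of similar age.
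Like them, we try all sampling rates and use the fact that counters never overestimate.
Hashing items into buckets is standard~\cite{CCF}, and the parenthesis matching is a form of the classical ballot argument.

\section{The Batch Data Structure}\label{sec:batch}
We first count distinct symbols over a small alphabet, up to an additive error $b$ and a capacity $N$.
Each position of the stream holds either a symbol from $[M]$ or a blank.
We keep an initially empty list of \emph{batches} $B_1,\ldots,B_k\subseteq[M]$ with \emph{stamps} $s_1<\cdots<s_k$.

\begin{algorithm}[htb]
\caption{Updating the batches at time $t$}\label{alg:batch}
\begin{algorithmic}[1]
\State If a symbol $y$ arrives, remove $y$ from its batch, if it has one, and append $\{y\}$ with stamp $t$.
\State While two adjacent batches have total size at most $b$, merge them and keep the earlier stamp.
\State While the first stamp has expired or more than $N$ symbols are stored, drop the first batch.
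\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:batch}
Let $1\le b\le N$ and $M\ge2$.
At any time, let $d$ be the number of distinct symbols in the window, and let $Y$ be the number of symbols stored by Algorithm~\ref{alg:batch}.
Then
\[\min(d,N)-b\le Y\le d.\]
The algorithm uses $\O{N\log M+\frac Nb\log n}$ bits.
\end{lemma}
\begin{proof}
Put $s_{k+1}=\infty$.
Each of the three steps preserves the following invariant: $|B_i|\le b$, and $B_i$ is exactly the set of symbols whose latest occurrence lies in $[s_i,s_{i+1})$.
After an update all stamps are active, so $Y\le d$.

If no batch has ever been dropped, then every symbol seen is stored, and $Y\ge d$.
Otherwise consider the most recent drop.
It removed at most $b$ symbols.
Since then no symbol has been lost, and every arriving symbol has been stored.
If more than $N$ symbols were stored just before the drop, then $Y>N-b$.
If not, the stamp of the dropped batch had expired.
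By the invariant, every symbol that had occurred since that stamp was stored just before the drop.
So every symbol of the current window that is now missing was in the dropped batch, and $Y\ge d-b$.

After an update at most $N$ symbols are stored, and any two adjacent batches together hold more than $b$ of them.
Hence $k\le 2N/b+1$.
A symbol takes $\O{\log M}$ bits.
The size and stamp of a batch take $\O{\log n}$ bits, as times can be kept modulo $2n$.
\end{proof}

\section{Distinct Elements}\label{sec:de}
Let $b=\lceil14/\eps\rceil$, $N=5b^2$ and $L=\lceil\log n\rceil$, and let $M$ be the least power of two with $M\ge72b^4$.
Draw $h:[m]\to\{0,1\}^L$ and $g:[m]\to[M]$ independently, each from a pairwise independent family with uniform values.
Truncated random affine maps over a field of characteristic two will do, and take $\O{\log n+\log b}$ bits.
An item $x$ \emph{reaches level $j$} if the first $j$ bits of $h(x)$ are zero.
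Its \emph{fingerprint} is $g(x)$.

\begin{algorithm}[htb]
\caption{$(1+\eps)$-approximation to the number of distinct elements}\label{alg:de}
\begin{algorithmic}[1]
\State Keep a list of the $N$ most recently seen distinct items, each with the time of its latest occurrence. Remove an item when that time expires.
\State For each $j=0,\ldots,L$, run a copy of Algorithm~\ref{alg:batch}. At time $t$, give it $g(a_t)$ if $a_t$ reaches level $j$, and a blank otherwise. Let $Y_j$ be the number of symbols it stores.
\State On a query, if the list of Step 1 has fewer than $N$ items, return its length. Otherwise return $\hat D=2^jY_j$ for the largest $j$ with $Y_j\ge b^2$, and fail if there is no such $j$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:de}]
Step 1 of Algorithm~\ref{alg:de} uses $\O{b^2\log n}$ bits.
By Lemma~\ref{lem:batch}, each of the $L+1$ levels uses $\O{b^2\log b+b\log n}$ bits.
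This gives the space bound.

The list of Step 1 has length $\min(D,N)$, so the answer is exact when $D<N$.
Suppose $D\ge N$.
Put $\mu_j=D/2^j$, and choose $J$ with $2b^2\le\mu_J<4b^2$.
Since $N\le D\le n$, we have $0\le J\le L$.
Let $X_j$ be the number of distinct items of the window that reach level $j$.
By pairwise independence, $X_j$ has mean $\mu_j$ and variance at most $\mu_j$.
Chebyshev's inequality gives
\[\PPr{|X_j-\mu_j|>6b\text{ for some }j\ge J}\le\sum_{j\ge J}\frac{\mu_j}{36b^2}\le\frac{2\mu_J}{36b^2}<\frac29.\]
The probability that two distinct items of the window both reach level $J$ and have the same fingerprint is at most
\[\binom D2\frac{4^{-J}}{M}\le\frac{\mu_J^2}{2M}<\frac19.\]
So with probability at least $\frac23$ neither event occurs, and we assume this from now on.

Let $j\ge J$.
An item that reaches level $j$ also reaches level $J$, so the window of copy $j$ has exactly $X_j$ distinct symbols.
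Also $X_j\le4b^2+6b\le N$.
Lemma~\ref{lem:batch} gives $X_j-b\le Y_j\le X_j$, and hence
\[|Y_j-\mu_j|\le7b\qquad\text{for all }j\ge J.\]
In particular $Y_J\ge2b^2-7b\ge b^2$, so the query selects some level $j\ge J$.
At that level $Y_j\ge b^2$, so
\[|\hat D-D|=2^j|Y_j-\mu_j|\le7b\cdot2^j\le\frac7b\,\hat D\le\frac\eps2\,\hat D.\]
As $\eps\le1$, this implies $D/(1+\eps)\le\hat D\le(1+\eps)D$.
\end{proof}

\section{\texorpdfstring{$\ell_p$}{lp} Heavy Hitters}\label{sec:hh}
\subsection{Background on Norm Estimation}
To set the reporting threshold we need $\ell_p$ up to a constant factor.
Two classical results provide it.

\begin{theorem}[\cite{AMS} for $p=2$, \cite{KNW} for $p<2$]\label{thm:sketch}
Fix $0<p\le2$ and $\gamma>0$.
On an insertion-only stream of length $\mathrm{poly}(n)$, the $\ell_p$ norm of the frequency vector can be estimated within a factor $1\pm\gamma$, with probability at least $\frac23$, in $\O{\log n}$ bits.
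\end{theorem}

\begin{theorem}[Smooth histograms for $\ell_p$~\cite{BO}]\label{thm:smooth}
For each $p>0$ there are constants $\gamma,c>0$ with the following property, on streams of length at most $2n$.
Suppose that an insertion-only algorithm uses $S$ bits and estimates the $\ell_p$ norm within a factor $1\pm\gamma$ with probability at least $1-n^{-c}$.
Then the $\ell_p$ norm of the window can be estimated within a factor $1\pm\frac12$, with probability at least $\frac56$, in $\O{(S+\log n)\log n}$ bits.
\end{theorem}

The failure probability $n^{-c}$ permits a union bound over every estimate the histogram ever computes; see~\cite{FSW} for why this matters.
Longer streams are handled by starting a new copy every $n$ steps and retiring it after $2n$ steps.
The median of $\O{\log n}$ runs of Theorem~\ref{thm:sketch} meets the hypothesis with $S=\O{\log^2n}$.
Scaling the result by $\frac23$, we obtain in $\O{\log^3n}$ bits a number $\hat\ell$ with
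\begin{equation}\label{eq:norm}
\PPr{\tfrac13\ell_p\le\hat\ell\le\ell_p}\ge\tfrac56.
\end{equation}

\subsection{\texorpdfstring{$\ell_p$}{lp}-Heavy Hitters Algorithm}
A \emph{counter} consists of an item, a starting time and a value.
Of two counters, the one that started later is \emph{younger}.
Let $K$ be the least power of two with $K\ge4/\eps^p$.
Algorithm~\ref{alg:hh} has a sampling rate $q$, a pairwise independent hash function $h:[m]\to[K]$ with uniform values, and $K$ initially empty lists of counters.

\begin{algorithm}[htb]
\caption{Updating the counters when item $x$ arrives at time $t$}\label{alg:hh}
\begin{algorithmic}[1]
\State \emph{Sample} position $t$ with probability $q$, using fresh random bits. If it is sampled, append to list $h(x)$ a counter for $x$ with starting time $t$ and value $0$.
\State Add one to every counter for $x$.
\State Delete every counter whose starting time has expired, or whose value is at most the total value of the younger counters in its list.
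\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:accept}
Suppose that at the query time $f_i\ge\eps\ell_p$ and $\frac14<qf_i\le\frac12$.
Then with probability at least $\frac1{32}$, Algorithm~\ref{alg:hh} holds at that time a counter for $i$ of value at least $f_i/2$.
\end{lemma}
\begin{proof}
All positions in this proof lie in the queried window.
Fix $h$, and fix the sampling decisions at the positions that do not hold $i$.
A \emph{rival} is a counter started in the window, in list $h(i)$, for an item other than $i$.
Let $Z_y$ be the total number of increments that the rivals for item $y$ would receive by the query time if they were never deleted, and let $Z=\sum_{y\ne i}Z_y$.

In order of time, write an opening parenthesis for each of the $f_i$ occurrences of $i$, and a closing parenthesis for each of these $Z$ increments.
Match each closing parenthesis in turn to the nearest unmatched opening one before it, if there is one.
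Call an occurrence of $i$ \emph{safe} if it is never matched and is among the first $\lceil f_i/2\rceil$ occurrences.
There are at least $f_i/2-\min(Z,f_i)$ safe occurrences.

Suppose that a safe occurrence $s$ is the only sampled occurrence of $i$.
Then all counters in list $h(i)$ younger than the one started at $s$ are rivals.
Because $s$ is never matched, each of their increments is matched to its own earlier occurrence of $i$ after $s$.
So the counter started at $s$ always exceeds their total value.
It therefore survives to the query time, when its value is at least $f_i/2$.

For each safe $s$, the event just considered has probability $q(1-q)^{f_i-1}\ge q(1-qf_i)\ge q/2$, and these events are disjoint.
Averaging over the choices we fixed, the probability of success is at least
\begin{equation}\label{eq:success}
\frac q2\left(\frac{f_i}2-\Ex{\min(Z,f_i)}\right).
\end{equation}
Now $Z_y=0$ unless $h(y)=h(i)$, which has probability $1/K$.
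Given such a collision, $y$ starts $qf_y$ rivals in expectation, and each receives at most $f_y$ increments.
The conditional mean of $Z_y$ is thus at most $qf_y^2\le f_y^2/f_i$.
Since $\min(u^2,1)\le u^p$ for $u\ge0$ and $0<p\le2$,
\[\Ex{\min(Z,f_i)}\le\sum_{y\ne i}\Ex{\min(Z_y,f_i)}\le\frac{f_i}{K}\sum_{y\ne i}\min\left(\frac{f_y^2}{f_i^2},1\right)\le\frac{f_i}{K}\cdot\frac{\ell_p^p}{f_i^p}\le\frac{f_i}{4}.\]
Hence \eqref{eq:success} is at least $qf_i/8>\frac1{32}$.
\end{proof}

\begin{lemma}\label{lem:reject}
After every update, each counter for an item $i$ has value at most $f_i$.
Algorithm~\ref{alg:hh} uses $\O{\eps^{-p}\log^2n}$ bits.
\end{lemma}
\begin{proof}
A surviving counter started at an active position, so it has counted only active occurrences.
It also exceeds the total value of the younger survivors in its list.
The partial sums of a list, taken from the youngest counter, therefore at least double at each step.
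As values lie between $1$ and $n$, each of the $K$ lists has $\O{\log n}$ counters, of $\O{\log n}$ bits each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hh}]
For each rate $q=2^{-j}$ with $1\le j\le\lceil\log n\rceil+1$, run $R=\lceil32\ln(6/\eps^p)\rceil$ independent copies of Algorithm~\ref{alg:hh}.
Also maintain $\hat\ell$.
On a query, report every item that has a counter of value at least $\eps\hat\ell/2$ in some copy.
By Lemma~\ref{lem:reject}, the total space is $\O{\eps^{-p}\log^3n\log\frac2\eps}$ bits.

At most $\eps^{-p}$ items $i$ have $f_i\ge\eps\ell_p$.
For each of them, one of the rates satisfies $\frac14<qf_i\le\frac12$.
By Lemma~\ref{lem:accept}, the probability that some such $i$ has no counter of value at least $f_i/2$ is at most $\eps^{-p}e^{-R/32}\le\frac16$.
So by \eqref{eq:norm}, with probability at least $\frac23$ all of them have such a counter and $\frac13\ell_p\le\hat\ell\le\ell_p$.
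In that case each of them is reported, because $f_i/2\ge\eps\hat\ell/2$.
Conversely, by Lemma~\ref{lem:reject}, every reported item has $f_i\ge\eps\hat\ell/2\ge\frac\eps6\ell_p>\frac\eps{12}\ell_p$.
\end{proof}

\end{document}
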